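\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\def\ve{\varepsilon}
\def\A{\mathcal A}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We give a short elementary proof of Bourgain's lower bound for the number of
Pell equations with a small fundamental solution. Two shifts of a summation
variable and the divisor bound take the place of sum-product theory, and the
loss against Hooley's conjecture drops to $O((\alpha-\frac12)^3)$.
\end{abstract}

\title{An elementary count of small solutions of the Pell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip=\medskipamount

\centerline{0. INTRODUCTION}

The subject of this Note is a theorem of Bourgain \cite{B1} on how often the
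equation
\begin{equation}\label{0.1}
t^2-Dw^2=1
\end{equation}
has a small solution. For nonsquare $D\ge2$, the numbers $t+w\sqrt D$ given by
the solutions in positive integers are the powers of the least one, $\ve_D$. Put
\begin{equation}\label{0.2}
S^f(x,\alpha)=\#\{2\le D\le x;\ D\text{ nonsquare},\ \ve_D\le D^{\frac12+\alpha}\}.
\end{equation}
Hooley \cite{H} evaluated \eqref{0.2} asymptotically for $0<\alpha\le\frac12$.
For $\frac12<\alpha\le1$ he predicted that
\begin{equation}\label{0.3}
S^f(x,\alpha)\sim B(\alpha)x^{\frac12}(\log x)^2,\qquad
B(\alpha)=\frac{4\alpha-1}{\pi^2}.
\end{equation}
The known lower bounds in this range have the shape
\begin{equation}\label{0.4}
S^f(x,\alpha)\ge\big(B(\alpha)-\delta(\alpha)-o(1)\big)x^{\frac12}(\log x)^2
\qquad(x\to\infty).
\end{equation}
Write $\theta=\alpha-\frac12$. Fouvry \cite{F} obtained
$\delta(\alpha)=\frac4{\pi^2}\theta^2$, and Bourgain's theorem is that one may
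take $\delta(\alpha)=O(\theta^{2+c})$ for some $c>0$. Later Xi
\cite[Corollary 1.1]{X} gave the explicit value $\frac{11}{5\pi^2}\theta^2$ for
$\alpha\le\frac{35}{69}$.

The obstacle is the sum
\begin{equation}\label{0.5}
\sum_{u\sim U}\Big|\sum_{v\sim V,\ (v,u)=1}e\Big(h\frac{\bar v^2}{u^2}\Big)\Big|
\end{equation}
when $U$ and $V$ are both near $x^{\frac14}$, so that the length of the inner
sum is about the square root of its modulus. Bourgain discards a thin set of
$v$ and factors the others into many parts. He then combines Karatsuba's
amplification with a multilinear estimate which rests on the sum-product
theorem in $\mathbb Z/q\mathbb Z$, see \cite{B2}.

We keep his idea of discarding a thin set, but factor the modulus: $u=dr$.
Shifting $v$ by multiples of $d^2$ removes $d$ from the modulus. This is
Heath-Brown's $q$-analogue of van der Corput differencing \cite{HB}. It was
first brought to the present problem by Xi \cite{X}, the closest precedent for
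our argument, who takes $u$ smooth and works with completed sums. We use three
observations.

(i) After differencing, a shift by multiples of $r$ makes the phase linear.
Only geometric series have to be summed.

(ii) On average over $r$, the frequencies of these series are controlled by the
divisor bound. No complete exponential sum occurs.

(iii) One prime factor $d$ of $u$ between $x^{4\theta}$ and $x^{\frac1{20}}$
suffices, and only a proportion $O(\theta)$ of the integers lack one. (Moduli
with a single divisor in a wide range are exploited in a similar spirit in
\cite{BM}.)

The resulting bound for \eqref{0.5} is proved in \S2. It replaces \S\S1--2 of
\cite{B1} together with the sum-product input. Bourgain's auxiliary estimate
for a general modulus is thereby bypassed, and we do not reprove it. The count
in \S3 follows the scheme of Hooley and Fouvry. Whereas \cite{B1} takes this
part from \cite{F}, we carry it out in full, so that only textbook results are
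quoted. The outcome is Bourgain's theorem with $c=1$.

\begin{theorem}
There is an absolute constant $C$ such that \eqref{0.4} holds for every
$\frac12<\alpha\le1$ with
\begin{equation}\label{0.6}
\delta(\alpha)=C\Big(\alpha-\frac12\Big)^3.
\end{equation}
\end{theorem}

\section{Two Preliminary Lemmas}

We write $e(y)=e^{2\pi iy}$, and $u\sim U$ for $U<u\le2U$. A bar over an
integer denotes its inverse to the relevant modulus, $\tau$ is the divisor
function, and $|I|$ is the length of an interval $I$.

Besides $\tau(n)\ll_\ve n^\ve$, we need three classical inequalities.

\noindent\emph{P\'olya--Vinogradov} \cite[\S9.4]{MV}. The sum of a
nonprincipal character modulo $q$ over any interval is $O(q^{\frac12}\log q)$.

\noindent\emph{The upper bound sieve} \cite[\S3.2]{MV}. If
$2\le y\le z\le X^{\frac12}$, an interval of length $X$ contains
$O(X\log y/\log z)$ integers with no prime factor in $(y,z]$.

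\noindent\emph{Erd\H os--Tur\'an} \cite[Chapter 1]{M}. For real
$\xi_1,\dots,\xi_n$, a bounded half-open interval $I$ and an integer $K\ge1$,
\begin{equation}\label{1.1}
\Big|\sum_{j\le n}\#\big((\xi_j+\mathbb Z)\cap I\big)-n|I|\Big|
\ll\frac nK+\sum_{h=1}^K\frac1h\Big|\sum_{j\le n}e(h\xi_j)\Big|.
\end{equation}
(The usual restriction $|I|\le1$ is immaterial, as a half-open interval of
length $1$ produces no error.)

The first lemma is a form of the Legendre--Dirichlet factorization of
\eqref{0.1}, cf.\ \cite{FJ}.

\begin{lemma}\label{L1}
Let $0<\alpha\le1$ and $\kappa\in\{\pm1,\pm2\}$. Let $a,b,u,v$ be positive
integers with
\begin{gather}
av^2-bu^2=\kappa,\qquad(uv,\kappa)=1,\qquad u<v,\label{1.2}\\
a>1,\qquad 6uv\le(ab)^\alpha.\label{1.3}
\end{gather}
Then $D=ab$ is nonsquare and $\ve_D\le D^{\frac12+\alpha}$. Distinct such
quintuples $(\kappa,a,b,u,v)$ give distinct $D$.
\end{lemma}

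\begin{proof}
Assume at first only \eqref{1.2}. The positive integers
\[
t=\frac{av^2+bu^2}{|\kappa|},\qquad w=\frac{2uv}{|\kappa|}
\]
satisfy \eqref{0.1}, so $D$ is nonsquare. They also determine the quintuple.
Indeed, the parity of $w$ gives $|\kappa|$, hence $uv$. The two numbers
$\frac12|\kappa|(t\pm1)$ are $av^2$ and $bu^2$ in some order. Since
$(av,u)=(bu,v)=1$, their greatest common divisors with $uv$ are $v$ and $u$
respectively, and $u<v$ tells which is which.

It remains to show that under \eqref{1.3} the number $\eta=t+w\sqrt D$ is at
most $D^{\frac12+\alpha}$ and equals $\ve_D$. We have
\[
\eta=2w\sqrt D+\eta^{-1}<6uv\sqrt D\le D^{\frac12+\alpha}\le D^{\frac32}<\ve_D^3,
\]
so $\eta$ is $\ve_D$ or $\ve_D^2$. If $\ve_D=t_0+w_0\sqrt D$, then $\ve_D^2$
comes from the solution $(1,1,D,w_0,t_0)$ of \eqref{1.2}. By the uniqueness
just proved, $\eta=\ve_D^2$ would force $a=1$.
\end{proof}

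The second lemma is a weak form of a standard mean value estimate for real
characters, cf.\ \cite{J}. It will be used only when $u$ is much smaller
than $v$.

\begin{lemma}\label{L2}
For $X,Y\ge1$,
\begin{equation}\label{1.4}
\sum_{u\le X}\ \sum_{\substack{\chi\bmod u^2\\ \chi\text{ real},\ \chi\ne\chi_0}}
\Big|\sum_{a\le Y}\chi(a)\Big|\ll XY^{\frac34}(\log2XY)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta\ne1$ run over fundamental discriminants. We claim that for $Q\ge1$
\begin{equation}\label{1.5}
\sum_{|\Delta|\sim Q}\Big|\sum_{a\le Y}\leg\Delta a\Big|\ll QY^{\frac34}\log2Y.
\end{equation}
For $Q\le Y^{\frac32}$ this follows at once from P\'olya--Vinogradov. Let
$Q>Y^{\frac32}$. The Kronecker symbol $n\mapsto(\frac n{aa'})$ is a character
to a modulus dividing $4aa'$. It is principal only if $aa'$ is a square, which
happens for at most $Y^{\frac32}$ pairs $a,a'\le Y$. Expanding the square and
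applying P\'olya--Vinogradov in $n$, we get
\[
\sum_{|n|\le2Q}\Big|\sum_{a\le Y}\leg na\Big|^2
\ll QY^{\frac32}+Y^3\log2Y\ll QY^{\frac32}\log2Y,
\]
and Cauchy's inequality gives \eqref{1.5}.

Each $\chi$ in \eqref{1.4} is induced by a character $(\frac\Delta\cdot)$ with
$\Delta\mid u^2$. As $\Delta$ is $1$, $4$ or $8$ times an odd squarefree
integer, $\Delta\mid2u$. By M\"obius inversion,
\[
\sum_{a\le Y}\chi(a)=\sum_{\ell\mid u}\mu(\ell)\leg\Delta\ell\sum_{a\le Y/\ell}\leg\Delta a.
\]
A nonzero term has $(\ell,\Delta)=1$, hence $\ell\Delta\mid2u$. Summing over
$u$ first, we bound the left side of \eqref{1.4} by
\[
\sum_{\ell\le Y}\ \sum_{|\Delta|\le2X}\frac{2X}{\ell|\Delta|}
\Big|\sum_{a\le Y/\ell}\leg\Delta a\Big|.
\]
Now apply \eqref{1.5} in dyadic ranges of $|\Delta|$, and note that
$\sum\ell^{-\frac74}$ converges.
\end{proof}

\section{A Bound on Kloosterman Sums to Square Moduli}

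Let $2\le U\le V$, let $J\subset(V,2V]$ be an interval and let
$\kappa\in\{\pm1,\pm2\}$. For an integer $h$ with $1\le|h|\le V$, consider
\begin{equation}\label{2.1}
S_h(u)=\sum_{v\in J,\ (v,\kappa u)=1}e\Big(h\frac{\bar v^2}{u^2}\Big).
\end{equation}
Given an integer $K\ge1$, call $u\sim U$ \emph{admissible} if it has a
factorization
\begin{equation}\label{2.2}
u=dr,\qquad(d,r)=1,\qquad\frac{KU}V\le d\le\frac{U^{\frac12}}K.
\end{equation}
The value $d=1$ is not excluded. We estimate \eqref{2.1} on average over
admissible $u$, and may assume that $V$ is large.

Fix $d$ in the range \eqref{2.2} and put $R=U/d$. Then
\begin{equation}\label{2.3}
K\le R\le V/K,\qquad d^2K\le V/K.
\end{equation}
Below, $r$ runs over the integers $r\sim R$ prime to $d$.

By the Chinese remainder theorem, $S_h(dr)=\sum_{v\in J}f(v)g(v)$, where
\[
f(v)=1_{(v,\kappa d)=1}\,e\Big(h\frac{\bar r^2\bar v^2}{d^2}\Big),\qquad
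g(v)=1_{(v,r)=1}\,e\Big(h\frac{\bar d^2\bar v^2}{r^2}\Big).
\]
Our first shift is by multiples of $2d^2$, which is a period of $f$. It gives
\[
S_h(dr)=\frac1K\sum_{v\in J}f(v)\sum_{k=1}^Kg(v+2d^2k)+O(d^2K).
\]
By Cauchy's inequality and \eqref{2.3},
\begin{equation}\label{2.4}
|S_h(dr)|^2\ll\frac{V^2}K+\frac V{K^2}\sum_{1\le k<k'\le K}|T_{k,k'}(r)|,
\end{equation}
where
\[
T_{k,k'}(r)=\sum_{v\in J}g(y)\overline{g(z)},\qquad y=v+2d^2k,\quad z=v+2d^2k'.
\]

Fix $k<k'$. The second shift is by multiples of $r$. For $(y,r)=1$ we have
\[
\overline{(y+jr)}^{\,2}\equiv\bar y^2-2jr\bar y^3\pmod{r^2}.
\]
Thus, when $(yz,r)=1$, replacing $v$ by $v+jr$ multiplies
$g(y)\overline{g(z)}$ by $e(jm/r)$. Here $m=m(r,v)$ is the integer in
$(-\frac r2,\frac r2]$ congruent to $2h\bar d^2(\bar z^3-\bar y^3)$ modulo
$r$, so that
\begin{equation}\label{2.5}
r\ \big|\ md^2y^3z^3-2h(y^3-z^3).
\end{equation}
On each residue class modulo $r$, the sum $T_{k,k'}(r)$ is therefore zero or a
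geometric series with $O(V/R)$ terms. Hence
\begin{equation}\label{2.6}
|T_{k,k'}(r)|\ll\sum_{\substack{V<v\le V+r\\(yz,r)=1}}
\min\Big(\frac VR,\frac R{|m(r,v)|}\Big),
\end{equation}
the minimum being $V/R$ if $m(r,v)=0$.

We now sum over $r$. In \eqref{2.6}, $y$ and $z$ are distinct and lie in
$(V,5V]$, so
\[
0<|2h(y^3-z^3)|\le250V^4<y^3z^3.
\]
It follows that the integer on the right of \eqref{2.5} is nonzero, whatever
the value of $m$. For given $v$ and $|m|\le R$, this integer does not depend on
$r$ and has size at most $V^{O(1)}$. By the divisor bound, $m(r,v)=m$ holds for
only $O_\ve(V^\ve)$ values of $r$. There are $O(R)$ values of $v$, and so, by
\eqref{2.3},
\[
\sum_r|T_{k,k'}(r)|\ll_\ve V^\ve R\sum_{|m|\le R}\min\Big(\frac VR,\frac R{|m|}\Big)
\ll V^\ve(V+R^2\log V)\ll_\ve\frac{RV^{1+2\ve}}K.
\]
Inserted in \eqref{2.4}, this gives
$\sum_r|S_h(dr)|^2\ll_\ve RV^{2+2\ve}/K$. Another use of Cauchy's inequality
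yields
\[
\sum_r|S_h(dr)|\ll_\ve\frac Ud\,V^{1+\ve}K^{-\frac12}.
\]
The sum over $d$ costs a factor $\log V$, and we have obtained

\begin{proposition}\label{P}
For $2\le U\le V$, $1\le|h|\le V$, $K\ge1$ and every $\ve>0$, the sums
\eqref{2.1} satisfy
\begin{equation}\label{2.7}
\sum_{\substack{u\sim U\\u\text{ admissible}}}|S_h(u)|\ll_\ve UV^{1+\ve}K^{-\frac12}.
\end{equation}
\end{proposition}

\section{Counting the Solutions}

We may suppose that $0<\theta\le10^{-3}$, since otherwise the Theorem is
trivial for large $C$. Fix $0<\beta\le\theta$, let $x$ be large in terms of
$\beta$ and $\theta$, and put
\[
K=\lfloor x^{4\theta}\rfloor.
\]
Implied constants are absolute unless indicated otherwise.

By a \emph{box} we mean a pair $(U,V)$ of integral powers of $1+\beta$ with
\begin{equation}\label{3.1}
U\ge x^\beta,\qquad2U\le V\le x^{\frac12-\beta}U,\qquad UV\le x^{\alpha-\beta}.
\end{equation}
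To a box we attach the number $A=x^{\frac12}U/V\ge x^\beta$ and the intervals
\[
I=(U,(1+\beta)U],\qquad J=(V,(1+\beta)V],\qquad\A=(\beta A,(1-2\beta)A].
\]
From now on $\kappa\in\{\pm1,\pm2\}$, and all sums over $u$ are restricted to
$(u,\kappa)=1$. For $u\in I$, let $N_\kappa(u)$ be the number of integer pairs
$(a,v)\in\A\times J$ with
\begin{equation}\label{3.2}
av^2\equiv\kappa\pmod{u^2},\qquad(v,\kappa u)=1.
\end{equation}
Such a pair gives a solution of \eqref{1.2} with $b=(av^2-\kappa)/u^2$, and
\[
ab=\Big(\frac{av}u\Big)^2\Big(1-\frac\kappa{av^2}\Big),\qquad
\frac\beta2x^{\frac12}\le\frac{av}u\le(1-\beta)x^{\frac12}.
\]
Hence $\frac15\beta^2x\le ab\le x$. Since $a>\beta x^\beta$ and
$uv\le4x^{\alpha-\beta}$, condition \eqref{1.3} holds too. By Lemma \ref{L1},
\begin{equation}\label{3.3}
S^f(x,\alpha)\ge\sum_{(U,V)}\ \sum_\kappa\ \sum_{u\in I}N_\kappa(u).
\end{equation}

Call a box \emph{critical} if $UV>x^{\frac12-\beta}$ and $V<KU$; this implies
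$U>x^{\frac15}$. For a critical box, let $E$ be the set of $u\in I$ for which
there is no prime $p\in(K,x^{\frac1{20}}]$ with $p\mid u$, $p^2\nmid u$. For
all other boxes let $E=\emptyset$. By the sieve,
\begin{equation}\label{3.4}
\#E\ll\beta U\frac{\log K}{\log x}+\sum_{p>K}\frac U{p^2}\ll\theta\beta U.
\end{equation}

We claim that, uniformly over all boxes as $x\to\infty$,
\begin{equation}\label{3.5}
\sum_{u\in I\setminus E}|N_\kappa(u)-M_\kappa(u)|=o(x^{\frac12}),
\qquad\text{where}\quad M_\kappa(u)=\frac{|\A|\,|J|\,\varphi(u)}{|\kappa|u^3}.
\end{equation}
The number $n(u)$ of $v\in J$ prime to $\kappa u$ equals
$|J|\varphi(u)/(|\kappa|u)+O(\tau(u))$. So replacing $M_\kappa(u)$ by
$n(u)|\A|u^{-2}$ changes the sum in \eqref{3.5} by
$O(AU^{-1}\log x)=o(x^{\frac12})$. We make this replacement in the first two
of the following three cases.

\noindent\emph{Case 1: $UV\le x^{\frac12-\beta}$.}
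For each of the $n(u)$ values of $v$, there are $|\A|u^{-2}+O(1)$ values
$a\in\A$ satisfying \eqref{3.2}. The total error is $O(UV)=o(x^{\frac12})$.

\noindent\emph{Case 2: $UV>x^{\frac12-\beta}$ and $U>x^{\frac18}$.}
Here $U^{\frac12}/K\ge x^{\frac1{20}}$, so every $u\in I\setminus E$ is
admissible: in \eqref{2.2} take $d=p$ if the box is critical, and $d=1$ if it
is not. Apply \eqref{1.1} to the points $\kappa\bar v^2/u^2$ and the interval
$u^{-2}\A$. This gives
\[
\Big|N_\kappa(u)-n(u)\frac{|\A|}{u^2}\Big|\ll\frac VK+\sum_{h=1}^K\frac{|S_{\kappa h}(u)|}h.
\]
As $2K\le V\le x$, Proposition \ref{P} with $\ve=\theta/2$ bounds the total
error by
\[
O_\theta\big(UVx^{\frac\theta2}K^{-\frac12}\log x\big)
=O_\theta\big(x^{\frac12-\frac\theta2}\log x\big).
\]

\noindent\emph{Case 3: $UV>x^{\frac12-\beta}$ and $U\le x^{\frac18}$.}
We fix $a$ and count $v$. The congruence in \eqref{3.2} has
$\rho(a)=\sum_\chi\chi(\kappa a)$ solutions $v$ modulo $u^2$, where $\chi$ runs
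over the real characters modulo $u^2$. Each of these classes is prime to $u$
and contains $|J|/(|\kappa|u^2)+O(1)$ elements of $J$ prime to $\kappa$. The
sum of $\rho$ over a period is at most $u^2$, so
\[
N_\kappa(u)=\frac{|J|}{|\kappa|u^2}\sum_\chi\chi(\kappa)\sum_{a\in\A}\chi(a)+O(A+u^2).
\]
The principal character contributes $M_\kappa(u)+O(\tau(u)VU^{-2})$, and the
others are covered by Lemma \ref{L2}. Since $A\le x^\beta U^2$ and
$V/U=x^{\frac12}/A$, the total error is
\[
\ll U(A+U^2)+\frac VUA^{\frac34}(\log x)^2
\ll x^{\frac38+\beta}+x^{\frac12}A^{-\frac14}(\log x)^2=o(x^{\frac12}).
\]
This proves \eqref{3.5}.

It remains to add up the main terms. The sum $\sum_{n\le y}\varphi(n)/n$ is
asymptotic to $6y/\pi^2$, and to $4y/\pi^2$ if restricted to odd $n$. Hence in
every box
\begin{equation}\label{3.6}
\sum_\kappa\sum_{u\in I}M_\kappa(u)
=\Big(2\cdot\frac6{\pi^2}+2\cdot\frac12\cdot\frac4{\pi^2}+O(\beta)\Big)
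\frac{A\cdot\beta V\cdot\beta U}{U^2}
=\Big(\frac{16}{\pi^2}+O(\beta)\Big)\beta^2x^{\frac12}.
\end{equation}
Write $U=x^s$, $V=x^{s'}$. Then $(s,s')$ runs over a square lattice of mesh
$\log(1+\beta)/\log x$. Up to area $O(\beta)$, the polygon defined by
\eqref{3.1} is
\[
0\le s\le s'\le s+\tfrac12,\qquad s+s'\le\alpha,
\]
whose area is $\frac14(\alpha^2-\theta^2)=\frac1{16}(4\alpha-1)$. So the number
of boxes is
\begin{equation}\label{3.7}
\Big(\frac{4\alpha-1}{16}+O(\beta)\Big)\beta^{-2}(\log x)^2.
\end{equation}

For a critical box, $s+s'$ and $s'-s$ are confined to intervals of lengths
$\theta$ and $4\theta$. There are thus $O(\theta^2\beta^{-2}(\log x)^2)$
critical boxes. In each of them, \eqref{3.4} and
$M_\kappa(u)\ll\beta x^{\frac12}/U$ show that the $u\in E$ contribute
$O(\theta\beta^2x^{\frac12})$ to \eqref{3.6}. Altogether
\begin{equation}\label{3.8}
\sum_{(U,V)}\ \sum_\kappa\ \sum_{u\in E}M_\kappa(u)\ll\theta^3x^{\frac12}(\log x)^2.
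\end{equation}

Drop the terms $u\in E$ from \eqref{3.3} and use \eqref{3.5}--\eqref{3.8}.
We find that
\begin{equation}\label{3.9}
\liminf_{x\to\infty}\frac{S^f(x,\alpha)}{x^{\frac12}(\log x)^2}
\ge\frac{4\alpha-1}{\pi^2}-O(\theta^3)-O(\beta)
\end{equation}
with absolute implied constants. Letting $\beta\to0$ proves the Theorem.

Finally, $S^f(x,\alpha)$ is nondecreasing in $\alpha$, while
$B(\alpha)-\delta(\alpha)$ is continuous. Together with Hooley's formula
$S^f(x,\frac12)\sim\pi^{-2}x^{\frac12}(\log x)^2$, this shows that the $o(1)$
in \eqref{0.4} is uniform for $\frac12\le\alpha\le1$.

\end{document}
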